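\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Eigenvalue Density of Correlated Complex Wishart Matrices,
One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the formulas of Simon and Moustakas for
the moments $\langle\det(M^\dagger M-z)^\nu\rangle$ and the eigenvalue
density of $M^\dagger M$, where $M$ is a complex Gaussian matrix with
correlated rows and correlated columns. We average over one column of
$M$ at a time, and each average amounts to a few column operations on a
determinant. Square and rectangular matrices are treated together, and
no group integral or series expansion is needed. The same calculation
gives the law of the number of eigenvalues above any threshold.
\end{abstract}

\maketitle

The matrices introduced by Wishart~\cite{Wishart} are sums of
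independent rank-one terms, one for each observation. Exact work on
their spectra usually sets this structure aside and integrates over the
unitary group, which is effective when the data are correlated in only
one direction. In time series analysis and multiantenna communication,
however, both rows and columns are correlated, and the joint eigenvalue
density does not appear to be a determinant~\cite{Forrester}. Simon and
Moustakas~\cite{SM} discovered that in the complex case the averaged
powers of the characteristic polynomial are determinants nonetheless,
and they deduced the eigenvalue density.

Their proof, given in detail in Ref.~\cite{SMM}, expands two unitary
integrals in characters, regularizes and resums the series, and reaches
rectangular matrices by a sequence of limits. Kiessling~\cite{Kiessling}
also obtained the moments by passing through the square case. The most
direct earlier derivation we know is that of Shin, Win, Lee and
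Chiani~\cite{Shin}. It rests on Khatri's density~\cite{Khatri}, which
involves a hypergeometric function of two matrix arguments, and on a
generalized Cauchy--Binet identity. Waltner, Wirtz and Guhr~\cite{WWG}
computed the density by supersymmetry. Here we return to the sum of
rank-one terms. The one substantial ingredient is the law of the spectrum
after a Gaussian rank-one perturbation. This law is
known~\cite{FR,Defosseux}. Dieker and Warren~\cite{DW} use it as a Markov
kernel, and Kuijlaars~\cite{Kuijlaars} shows that it acts on polynomial
ensembles by convolution, which is the dual form of Eq.~(\ref{eq:step})
below. We prove it in full in the Appendix. Our contribution is to see
that one correlation matrix can serve as the starting point of the sum,
and that a short recursion then produces the formulas with all their
constants.

To fix notation, take $N\ge N'$ and positive definite matrices $A$ and
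$B$ of sizes $N$ and $N'$, with eigenvalues $a_i$ and $b_j$. The
$N\times N'$ matrix $M$ has density proportional to
$\exp(-\mathrm{Tr}\,AMBM^\dagger)$. In other words
$M=A^{-1/2}ZB^{-1/2}$, where the entries of $Z$ are independent standard
complex Gaussians. Write $\lambda_1,\dots,\lambda_{N'}$ for the
eigenvalues of $M^\dagger M$, which are almost surely positive, and
$\kappa_\lambda$ for the number of them that exceed $\lambda>0$. With
angle brackets denoting the average, the objects of interest are
\begin{equation}
G_\nu(z)=\Big\langle\prod_{n=1}^{N'}(\lambda_n-z)^\nu\Big\rangle,
\qquad
C(\lambda)=N'-\langle\kappa_\lambda\rangle,
\qquad
\rho(\lambda)=\frac{dC}{d\lambda}.
\end{equation}
Here $\nu\in\mathbb C$, $z\in\mathbb C\setminus[0,\infty)$, and powers
take their principal values. Values on the cut are understood as limits.
We assume that the $a_i$ are distinct and that the $b_j$ are distinct;
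coincident values are dealt with at the end.

The theorem of Ref.~\cite{SM} states that
\begin{equation}\label{eq:main}
G_\nu(z)=Q_\nu(z)\,R_\nu\,\det L,
\end{equation}
where, with $\Delta_m(x)=\prod_{1\le i<j\le m}(x_j-x_i)$ and empty
products equal to one,
\begin{gather}
Q_\nu(z)^{-1}=\Delta_N(a)\,\Delta_{N'}(b)\,(-z)^{N'(N'-1)/2}J_\nu,\\
J_\nu=\prod_{i=1}^{N-1}(\nu+i)^i,
\qquad
R_\nu=\prod_{j=1}^{N-N'-1}(N+\nu-j)^{N-N'-j}.
\end{gather}
The $N\times N$ matrix $L$ has entries $L_{ij}=g(a_ib_j;\nu+N,z)$ for
$j\le N'$ and $L_{ij}=a_i^{j-1}$ for $j>N'$, where
\begin{equation}\label{eq:g}
g(x;\alpha,z)=x^N\int_0^\infty(\mu-z)^{\alpha-1}e^{-x\mu}\,d\mu .
\end{equation}
For a positive integer $\alpha$ this is a polynomial in $z$. Together
with Eq.~(\ref{eq:main}) we shall prove that, for $\lambda>0$ and
$u\in\mathbb C$,
\begin{equation}\label{eq:count}
\langle u^{\kappa_\lambda}\rangle
=Q_0(\lambda)\,R_0\,\det[L+(u-1)E].
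\end{equation}
In this formula $L$ is taken at $\nu=0$ and $z=\lambda$, while
$E_{ij}=(N-1)!\,e^{-a_ib_j\lambda}$ for $j\le N'$ and $E_{ij}=0$ for
$j>N'$. The coefficients of $u^0$ and $u^{N'}$ give the laws of the
largest and smallest eigenvalues, for which determinant formulas appear
in Refs.~\cite{Forrester,McKay} (for the smallest, when $N=N'$).

The density follows by two differentiations. Let $K^{(n)}$ be the matrix
$L$ of Eq.~(\ref{eq:count}) with its $n$th row replaced by that of $E$.
Differentiating Eq.~(\ref{eq:count}) row by row at $u=1$ gives
\begin{equation}\label{eq:C}
C(\lambda)=N'-Q_0(\lambda)R_0\sum_{n=1}^N\det K^{(n)} .
\end{equation}
Now differentiate in $\lambda$, using
$Q_0\propto\lambda^{-N'(N'-1)/2}$ and
$\partial_\lambda g(x;N,\lambda)=-(N-1)g(x;N-1,\lambda)$. The result is
\begin{equation}\label{eq:rho}
\rho(\lambda)=Q_0(\lambda)R_0\sum_{n=1}^N
\Big[\det\tilde K^{(n)}+\sum_{m\ne n}\det T^{(nm)}\Big].
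\end{equation}
Here $\tilde K^{(n)}$ is $K^{(n)}$ with row $n$ replaced by
$[a_nb_j+N'(N'-1)/(2\lambda)]E_{nj}$, and $T^{(nm)}$ is $K^{(n)}$ with
row $m$ replaced by $(N-1)g(a_mb_j;N-1,\lambda)$. In both cases these
are the entries for $j\le N'$, and the rest of the row is zero.
Equations~(\ref{eq:C}) and~(\ref{eq:rho}) are the formulas of
Ref.~\cite{SM}, apart from a stray factor $a_mb_j$ printed there in
$T^{(nm)}$, which was already corrected in Ref.~\cite{WWG}.

\medskip

It remains to prove Eqs.~(\ref{eq:main}) and~(\ref{eq:count}). One
calculation does both. We compute $\langle\prod_n w(\lambda_n-z)\rangle$
for real $z$ in the two cases
\begin{align*}
\text{(a)}\quad& z<0,\quad \nu\in\mathbb C,\quad
  w(x)=x^\nu\ \text{ for }x>0;\\
\text{(b)}\quad& z>0,\quad \nu=0,\quad
  w(x)=u\ \text{ for }x>0,\quad w(x)=1\ \text{ for }x\le0 .
\end{align*}
In either case $w(ax)=a^\nu w(x)$ for $a>0$. For a Hermitian matrix $H$
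with eigenvalues $x_i$, write $\det w(H)=\prod_i w(x_i)$.

The first step moves $A$ out of the randomness. The law of $Z$ is
unitarily invariant, so we may take $B$ diagonal. If $v_1,\dots,v_{N'}$
are the columns of $Z$, then
\begin{equation}\label{eq:H0}
H_0:=A^{1/2}(MM^\dagger-z)A^{1/2}
=-zA+\sum_{j=1}^{N'}\frac{v_jv_j^\dagger}{b_j}.
\end{equation}
The eigenvalues of $MM^\dagger$ are the $\lambda_n$ and $N-N'$ zeros.
Hence
\begin{equation}\label{eq:cong}
\det w(H_0)=(\det A)^\nu\,w(-z)^{N-N'}\prod_{n=1}^{N'}w(\lambda_n-z).
\end{equation}
In case (a) this is the multiplicativity of the determinant. In case (b)
it is Sylvester's law of inertia: congruent Hermitian matrices have
equally many positive eigenvalues.

Next we describe the effect of one term of the sum in Eq.~(\ref{eq:H0}).
Let $I=[\min_i(-za_i),\infty)$. This interval contains the spectrum of
$-zA$ plus any positive semidefinite matrix, and in case (a) it stays
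away from zero. All functions below are measurable and polynomially
bounded on $I$. For $H$ with distinct eigenvalues $x_i\in I$ and for
$b>0$, define
\begin{equation}
[f_1,\dots,f_N](H)=\frac{\det[f_j(x_i)]}{\Delta_N(x)},
\qquad
S_bf(x)=\int_0^\infty e^{-bt}f(x+t)\,dt .
\end{equation}
The bracket does not depend on how the $x_i$ are ordered. The Appendix
shows that, for a standard complex Gaussian vector $v$, the matrix
$H+vv^\dagger/b$ again has distinct eigenvalues almost surely, and
\begin{equation}\label{eq:step}
\big\langle[f_1,\dots,f_N](H+vv^\dagger/b)\big\rangle_v
=b^N\,[S_bf_1,\dots,S_bf_N](H).
\end{equation}
We also need two identities for $S_b$:
\begin{equation}\label{eq:S}
S_bf'=b\,S_bf-f,
\qquad
S_bS_cf=\frac{S_cf-S_bf}{b-c}\quad(b\ne c).
\end{equation}
The first is integration by parts, valid for continuous, piecewise $C^1$
functions $f$. The second holds because
$\int_0^te^{-bs-c(t-s)}ds=(e^{-ct}-e^{-bt})/(b-c)$.

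We apply these to $\phi(x)=x^{N-1}w(x)$ and its derivatives
\begin{equation}\label{eq:phi}
\phi^{(k)}(x)=c_k\,x^{N-1-k}w(x),
\qquad
c_k=\prod_{l=1}^k(N+\nu-l),
\qquad 0\le k\le N-1 .
\end{equation}
For $k\le N-2$ these are continuous and piecewise $C^1$ on $I$. In case
(b) the last one may jump at $x=0$, where we define it by
Eq.~(\ref{eq:phi}). Collecting equal factors gives
$c_0c_1\cdots c_{N-1}=J_\nu$ and $c_0c_1\cdots c_{N-N'-1}=R_\nu$. For
$0\le m\le N'$ put
\begin{equation}\label{eq:F}
F_m=\frac{(b_1\cdots b_m)^N}{\Delta_m(b)}\,
\big[S_{b_1}\phi,\dots,S_{b_m}\phi,\;
\phi^{(N-m-1)},\dots,\phi',\phi\big].
\end{equation}
When $m=0$, column $j$ is $c_{N-j}x^{j-1}w(x)$, so the Vandermonde
determinant cancels and
\begin{equation}\label{eq:F0}
F_0(H)=J_\nu\det w(H).
\end{equation}

The heart of the proof is the recursion
\begin{equation}\label{eq:rec}
\big\langle F_m(H+vv^\dagger/b_{m+1})\big\rangle_v=F_{m+1}(H),
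\qquad 0\le m<N'.
\end{equation}
To verify it, write $b=b_{m+1}$. By Eq.~(\ref{eq:step}), averaging
produces a factor $b^N$ and applies $S_b$ to every column. In particular
the last column becomes $S_b\phi$. By Eq.~(\ref{eq:S}), each of the first
$m$ columns becomes $S_{b_j}\phi/(b-b_j)$ plus a multiple of the last
column, and we discard that multiple. Then, working from left to right,
subtract from each column $S_b\phi^{(k)}$ with $k\ge1$ the next column
multiplied by $b$. By Eq.~(\ref{eq:S}) this leaves $-\phi^{(k-1)}$. The
bracket is now
\[
\frac{1}{\prod_{j\le m}(b-b_j)}\,
\big[S_{b_1}\phi,\dots,S_{b_m}\phi,\;
-\phi^{(N-m-2)},\dots,-\phi,\;S_b\phi\big].
\]
Moving the last column to position $m+1$ takes $N-m-1$ transpositions,
which cancel the $N-m-1$ minus signs. Since
$\Delta_m(b)\prod_{j\le m}(b_{m+1}-b_j)=\Delta_{m+1}(b)$, we have proved
Eq.~(\ref{eq:rec}).

The function $\det w(H_0)$ is polynomially bounded in the entries of $Z$,
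so by Fubini's theorem we may average over $v_1,v_2,\dots,v_{N'}$ in
turn. The matrices $-zA+\sum_{j>m}v_jv_j^\dagger/b_j$ almost surely have
distinct eigenvalues, because $-zA$ does and each perturbation preserves
this. Equations~(\ref{eq:F0}) and~(\ref{eq:rec}) therefore give
\begin{equation}\label{eq:end}
J_\nu\,\langle\det w(H_0)\rangle=F_{N'}(-zA).
\end{equation}

We now read off the right-hand side, in which $x_i=-za_i$. Substituting
$t=a_i\mu$ in the first $N'$ columns, and using Eq.~(\ref{eq:phi}) in the
others, we find the entries
\begin{align*}
b_j^N\,S_{b_j}\phi(-za_i)
&=a_i^\nu\,(a_ib_j)^N\int_0^\infty\phi(\mu-z)\,e^{-a_ib_j\mu}\,d\mu
=:a_i^\nu L^w_{ij} && (j\le N'),\\
\phi^{(N-j)}(-za_i)
&=a_i^\nu\,c_{N-j}\,(-z)^{j-1}w(-z)\,L^w_{ij},
\qquad L^w_{ij}:=a_i^{j-1} && (j>N').
\end{align*}
The factors $a_i^\nu$ and $w(-z)$, which are nonzero, cancel those in
Eq.~(\ref{eq:cong}). The constants $c_{N-j}$ multiply to $R_\nu$.
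Finally,
\[
\frac{\prod_{j=N'+1}^{N}(-z)^{j-1}}{\Delta_N(-za)}
=\frac{1}{(-z)^{N'(N'-1)/2}\,\Delta_N(a)} .
\]
Thus Eq.~(\ref{eq:end}) says that
\begin{equation}\label{eq:final}
J_\nu\Big\langle\prod_{n=1}^{N'}w(\lambda_n-z)\Big\rangle
=\frac{R_\nu\,\det L^w}
{\Delta_N(a)\,\Delta_{N'}(b)\,(-z)^{N'(N'-1)/2}} .
\end{equation}
In case (a) we have $L^w=L$, and this is Eq.~(\ref{eq:main}) for $z<0$.
In case (b), take $z=\lambda$. Since
$x^N\int_\lambda^\infty(\mu-\lambda)^{N-1}e^{-x\mu}d\mu
=(N-1)!\,e^{-x\lambda}$, we have $L^w=L+(u-1)E$, and this is
Eq.~(\ref{eq:count}).

The remaining parameter values follow by continuation. For $z$ off the
cut, $|(\mu-z)^\nu|$ is bounded by a polynomial in $\mu\ge0$, locally
uniformly in $(\nu,z)$. Hence $G_\nu(z)$ and the entries of $L$ are
entire in $\nu$ and analytic in $z$. So Eq.~(\ref{eq:main}) holds on all
of $\mathbb C\setminus[0,\infty)$, and the zeros of $J_\nu$ are removable
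singularities. If some $a_i$ or some $b_j$ coincide, the formulas hold
as limits, because $G_\nu(z)$ and $\langle u^{\kappa_\lambda}\rangle$ are
continuous in $A$ and $B$ by dominated convergence. For the latter, note
that $\det(M^\dagger M-\lambda)$ is a nonzero polynomial in the real and
imaginary parts of $Z$, so almost surely no eigenvalue equals $\lambda$.
The limit commutes with the derivatives leading to Eqs.~(\ref{eq:C})
and~(\ref{eq:rho}). Indeed $\det[L+(u-1)E]$ is entire in
$(a,b,\lambda,u)$ and alternating in $a$ and in $b$, so its quotient by
$\Delta_N(a)\Delta_{N'}(b)$ is entire. This completes the proof.

\medskip

{\sl Appendix: Rank-one perturbations.} We prove Eq.~(\ref{eq:step}) by
the standard change of variables in the secular
equation~\cite{FR,FZ}. Order the eigenvalues of $H$ as
$x_1<\dots<x_N$, and put $x_{N+1}=\infty$. In an eigenbasis of $H$, the
numbers $t_i=|v_i|^2/b$ are independent, with density $be^{-bt}$ on
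$t>0$. The identity $\det(1-pq^\dagger)=1-q^\dagger p$ for vectors $p,q$
shows that the eigenvalues $y_1\le\dots\le y_N$ of $H+vv^\dagger/b$
satisfy
\begin{equation}\label{eq:sec}
\frac{\prod_j(s-y_j)}{\prod_k(s-x_k)}=1-\sum_i\frac{t_i}{s-x_i}.
\end{equation}
Comparing residues at $s=x_i$, and coefficients of $1/s$ at infinity,
gives
\begin{equation}\label{eq:t}
t_i=\frac{\prod_j(y_j-x_i)}{\prod_{k\ne i}(x_k-x_i)},
\qquad
\sum_it_i=\sum_i(y_i-x_i).
\end{equation}
If all $t_i>0$, the right side of Eq.~(\ref{eq:sec}) changes sign on each
interval $(x_i,x_{i+1})$, so $y$ lies in the box $x_i<y_i<x_{i+1}$.
Conversely, for $y$ in this box, partial fractions give
Eq.~(\ref{eq:sec}) with $t_i$ as in Eq.~(\ref{eq:t}). These $t_i$ are
positive, since numerator and denominator each have $i-1$ negative
factors. So $y\mapsto t$ is a smooth bijection from the box onto
$(0,\infty)^N$. We have $\partial t_i/\partial y_j=t_i/(y_j-x_i)$ and
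\[
\prod_it_i=\frac{\prod_{i,j}|y_j-x_i|}{\Delta_N(x)^2},
\qquad
\Big|\det\Big[\frac1{y_j-x_i}\Big]\Big|
=\frac{\Delta_N(x)\Delta_N(y)}{\prod_{i,j}|y_j-x_i|},
\]
the second being Cauchy's determinant. The Jacobian is therefore
$\Delta_N(y)/\Delta_N(x)$, and on the box $y$ has the density
\[
b^N\,\frac{\Delta_N(y)}{\Delta_N(x)}\,\prod_ie^{-b(y_i-x_i)} .
\]
When we average $\det[f_j(y_i)]/\Delta_N(y)$, the factor $\Delta_N(y)$
cancels and each $y_i$ can be integrated within its own row. This leaves
\[
\frac{b^N\prod_ie^{bx_i}}{\Delta_N(x)}\,
\det\Big[\int_{x_i}^{x_{i+1}}e^{-by}f_j(y)\,dy\Big].
\]
Adding to each row all the rows below it moves every upper limit to
infinity. The $(i,j)$ entry is then $e^{-bx_i}S_bf_j(x_i)$, which gives
Eq.~(\ref{eq:step}).

\end{document}
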